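\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\begin{center}
\large\textbf{A SHORT CLASSIFICATION OF THE SMOOTH COMPLETE\\
SYMMETRIC VARIETIES WITH PICARD NUMBER ONE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of Ruzzi's classification of the smooth complete symmetric varieties with Picard number one under a semisimple group. We prove the underlying smoothness criterion without lists of involutions or representations, and we replace the study of each type of root system by the computation of one simple root. The argument also supplies a case, of type $\ty D_3=\ty A_3$, which has to be added to the original list.

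\medskip
\noindent\textit{keywords}: symmetric varieties, Fano varieties, colored fans.
\end{abstract}

\bigskip

A smooth projective spherical variety with Picard number one is a Fano variety, and one can hope to list such varieties by combinatorial means. The toric ones are the projective spaces, and the horospherical ones were found by Pasquier \cite{P}. Ruzzi classified those which are symmetric varieties of a semisimple group \cite[Theorem 3.1]{R1}, and he described their geometry in \cite{R2}. Our aim is to prove his classification more simply, including the existence of all the varieties in it.

Ruzzi's proof rests on a smoothness criterion, which extends work of Renner and of Timashev \cite{T1} on group embeddings. He goes through cases three times: for the exceptional involutions, for the small representations of symmetric pairs, and for the types of the restricted root system. Smoothness criteria are now available for all spherical varieties \cite{Ga,GHP}, but their proofs use the classification of multiplicity-free spaces. We need neither these criteria nor the three case analyses.

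Section One collects the standard facts that we use. In Section Two we prove the smoothness criterion (Theorem~\ref{crit}). We keep Ruzzi's plan of comparing an affine slice with the closure of a torus orbit. The preparatory Lemmas~\ref{slice}--\ref{roots} are essentially his, and we prove them again. The simplification lies in Lemmas~\ref{nec} and~\ref{suf}, which give the two directions of the comparison uniformly. The first adapts a computation from the Koecher--Vinberg construction of the Jordan algebra of a symmetric cone (see \cite[Chapter III]{FK}). The second maps the slice to its smallest spherical modules. Eschenburg, Heintze and Quast use such a map for compact symmetric spaces in their proof of a theorem of Loos \cite[\S4]{EHQ}.

In Section Three we obtain the classification (Theorem~\ref{main}). Counting divisors at the outset removes the exceptional involutions. The criterion then gives coordinates in which all simple roots but one are known, and a look at one wall of the colored fan leaves four possibilities for the last root. The final remarks compare our statement with Ruzzi's. References to \cite{R1} are to the arXiv version.

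\section{Notation and Background}

Let $G$ be a connected reductive group over $\C$ with an involution $\theta$. We call a closed subgroup $H$ \emph{symmetric} if it contains $G^\theta$ and has Lie algebra $\fg^\theta$. For $h\in H$, the map $\mathrm{Ad}\,h$ preserves $\fg^\theta$ and its orthogonal complement. So it commutes with $\theta$, and $h^{-1}\theta(h)$ is central. If $G$ is semisimple, the symmetric subgroups are the groups between $G^\theta$ and $N_G(G^\theta)$. A \emph{symmetric variety}, or an \emph{embedding} of $G/H$, is a normal $G$-variety with a dense orbit $Gx_0=G/H$.

Let $A$ be a torus which is maximal among those on which $\theta$ acts by inversion. Fix a maximal torus $T\supset A$ and a Borel subgroup $B\supset T$ such that $\theta$ sends each positive root to itself or to a negative root. Then $Bx_0$ is open and $Tx_0=Ax_0$. Let $M$ be the character group of $T/(T\cap H)=A/(A\cap H)$, let $M^*$ be its dual, and let $l$ be its rank.

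The nonzero vectors $\beta-\theta(\beta)$, where $\beta$ is a root of $G$, form the restricted root system $R$. We have $R\subset M$ and $R^\vee\subset M^*$, and the Weyl group of $R$ is induced by $N_{G^\theta}(A)$. We view the characters of $A$ as elements of $M\otimes\mathbb Q$, so the nonzero $A$-weights of $\fg$ are the $\alpha/2$ with $\alpha\in R$. The Iwasawa decomposition reads
\[
\fg=\fg^\theta\oplus\fa\oplus\bigoplus_{\alpha>0}\fg_{\alpha/2}.
\]
The set $\Delta$ of \emph{simple roots} consists of the roots whose coroots form the basis of $R^\vee$ determined by $B$. With this convention $\ty{BC}_l$ has the Dynkin diagram of $\ty C_l$, and its long simple root is twice a root.

The \emph{colors} are the $B$-stable prime divisors of $G/H$, or their closures in an embedding. For the next two propositions see \cite{V} and \cite[\S26]{T2}.

\begin{prop}\label{data}
The weights of the rational $B$-eigenfunctions on $G/H$ form the lattice $M$. The eigenfunction $f_\lambda$ of weight $\lambda$ is unique up to a scalar, so $\C[G/H]$ is multiplicity-free. For a $B$-stable prime divisor $D$ of an embedding, define $\rho(D)\in M^*$ by $\langle\lambda,\rho(D)\rangle=\mathrm{ord}_Df_\lambda$. Then $\rho$ maps the set of colors onto $\Delta^\vee$, and it maps the $G$-stable divisors into the valuation cone, which is
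\[
\cV=\{x\in M^*\otimes\mathbb Q:\ \langle\alpha,x\rangle\le0\text{ for all }\alpha\in\Delta\}.
\]
\end{prop}

When we say that $\rho$ is injective, we mean on the set of colors.

\begin{prop}\label{herm}
Let $G$ be semisimple and simply connected, and let $Q\subset\Lambda$ be the root and weight lattices of $R$.
\begin{enumerate}
\item[(i)] The group $N_G(G^\theta)/G^\theta$ is dual to $\Lambda/Q$, and $H/G^\theta$ is the annihilator of $M/Q$. Thus the symmetric subgroups correspond bijectively to the lattices $Q\subset M\subset\Lambda$.
\item[(ii)] Let $R$ be irreducible, and call $G/H$ Hermitian if $G^\theta$ has an infinite center. Then $\rho$ fails to be injective exactly when $G/H$ is Hermitian and $H=G^\theta$. A Hermitian space has type $\ty C_l$ or $\ty{BC}_l$, where $\ty C_1=\ty A_1$ and $\ty C_2=\ty B_2$. In rank one the Hermitian spaces $G/G^\theta$ are the $SL_{n+1}/GL_n$ with $n\ge1$.
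\end{enumerate}
\end{prop}

The \emph{exceptional} spaces are those with a Hermitian factor of type $\ty{BC}$.

We use the Luna--Vust theory in the following form (see \cite{K} or \cite[\S3]{B}). A \emph{colored cone} consists of a set $\mathcal D$ of colors and a strictly convex cone, generated by $\rho(\mathcal D)$ and finitely many elements of $\cV$, whose relative interior meets $\cV$. A face whose relative interior meets $\cV$ is again a colored cone, with the colors of $\mathcal D$ that map into it. A \emph{colored fan} is a finite set of colored cones, closed under taking such faces, in which each point of $\cV$ lies in at most one relative interior.

\begin{prop}\label{LV}
The embeddings of $G/H$ correspond bijectively to the colored fans. The cone of an orbit is generated by the $\rho(D)$ for the $B$-stable prime divisors $D$ containing the orbit, and it carries the colors among them. Closed orbits correspond to maximal cones, projective orbits to cones of dimension $l$, and $G$-stable prime divisors to rays without colors. An embedding is complete if and only if its cones cover $\cV$.
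\end{prop}

An embedding is \emph{simple} if it has one closed orbit. Every embedding is covered by the simple ones attached to its maximal cones. These have the following local structure (see \cite[\S\S2.2--2.3]{B} or \cite[\S15]{T2}).

\begin{prop}\label{LST}
Let $X$ be a simple embedding with projective closed orbit $Y$ and cone $\sigma$. Let $X_B$ be the complement of the colors not containing $Y$, let $P$ be its stabilizer, and let $L\supset T$ be the Levi subgroup of $P$. Then $X_B\cong R_uP\times Z$ as a $P$-variety, where $Z$ is a normal affine $L$-variety with a fixed point. The highest weights of $\C[Z]$ form the monoid $\sigma^\vee\cap M$. Since $X=GX_B$, the variety $X$ is smooth if and only if $Z$ is smooth.
\end{prop}

\section{Smoothness of Simple Symmetric Varieties}

We keep the notation of Proposition~\ref{LST}. Let $z_0$ be the image of $x_0$ in $Z=X_B/R_uP$.

\begin{lem}\label{slice}
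\begin{enumerate}
\item[(i)] If $\theta(P)$ is opposite to $P$, then $L$ is $\theta$-stable and $(Z,z_0)$ is an embedding of the symmetric space $L/(L\cap H)$, with the same $A$, $T$ and $M$.
\item[(ii)] If $\rho$ is injective, then $\theta(P)$ is opposite to $P$, and the simple restricted coroots of $L$ are the images of the colors containing $Y$.
\end{enumerate}
\end{lem}

{\em Proof.} (i) We have $L=P\cap\theta(P)$. As $h^{-1}\theta(h)$ is central for $h\in H$, it follows that $P\cap H=L\cap H$. The stabilizer of $z_0$ is the image of this group in $P/R_uP=L$.

(ii) Choose $\omega\in M$ which vanishes on the images of the colors containing $Y$ and is positive on the other simple coroots. Then $f_\omega$ is regular on $G/H$ and vanishes exactly outside $X_B$. An invertible function on $X_B\cap G/H$ is an eigenvector of the connected group $P$. So $P$ is the stabilizer of the line $\C f_\omega$, and its roots are the $\beta$ with $(\beta,\omega)\ge0$. Both claims follow, because $\theta(\omega)=-\omega$. $\square$

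\medskip
\emph{For the rest of this section we assume that $\theta(P)$ is opposite to $P$.} We write $R_L$ for the restricted root system of $L$, $I\subset\Delta$ for its set of simple roots, and $W_L$ for its Weyl group.

\begin{thm}\label{crit}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $X$ is smooth.
\item[(ii)] The closure $\overline{Tz_0}$ in $Z$ is isomorphic to a $T$-module.
\item[(iii)] There is a $W_L$-stable basis $E$ of $M$, with dual basis $E^*$, such that $\sigma$ is generated by $-E^*$ and $I^\vee$.
\end{enumerate}
\end{thm}

Condition (iii) restates the conditions of \cite[Theorem 2.2]{R1}. The proof takes four lemmas. For any affine symmetric $L$-variety $(Z,z_0)$, let $\Gamma(Z)$ be the set of highest weights of $\C[Z]$, and let $\Sigma(Z)$ be the set of $T$-weights of $\C[\overline{Tz_0}]$.

\begin{lem}\label{weights}
For every affine symmetric $L$-variety $Z$, the set $\Sigma(Z)$ is $W_L$-stable and $\Gamma(Z)$ is the set of its dominant elements.
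\end{lem}

{\em Proof.} The first claim holds because $N_{L^\theta}(A)$ preserves $Az_0=Tz_0$. If $\lambda\in\Gamma(Z)$, then $\lambda$ is dominant and $f_\lambda(z_0)\ne0$, so $\lambda\in\Sigma(Z)$.

Conversely, let $\lambda\in\Sigma(Z)$ be dominant. It is a weight of a simple submodule of $\C[Z]$, say of highest weight $\mu$. Restricting to $A$, we see that $\mu-\lambda$ is a nonnegative combination of $I$. By Proposition~\ref{data}, applied to $L$, every $L$-stable prime divisor $D$ satisfies $\langle\lambda,\rho(D)\rangle\ge\langle\mu,\rho(D)\rangle\ge0$. Since $\lambda$ is dominant, $f_\lambda$ has no pole along a color either. Hence $f_\lambda$ is regular on the normal variety $Z$. $\square$

\begin{lem}\label{roots}
Let $E$ be a $W_L$-stable basis of $M$. Then $R_L$ consists of the differences $e-e'$ of distinct elements of $E$ in the same orbit, and $(e-e')^\vee=e^*-e'^*$.
\end{lem}

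{\em Proof.} A reflection $s_\alpha$ fixes a hyperplane, so it acts on $E$ as a transposition $(e\ e')$. Then $e-e'=\langle e,\alpha^\vee\rangle\alpha$. As $e-e'$ is primitive in $M$, we get $\alpha=\pm(e-e')$, and hence $\alpha^\vee=\pm(e^*-e'^*)$. A group generated by transpositions is the product of the symmetric groups of its orbits. Since $W_L$ preserves $R_L$, all the stated differences are roots. $\square$

\medskip
We always number an orbit $e_1,\dots,e_n$ so that the corresponding simple roots are the $e_i-e_{i+1}$. Write $\fl=\fk\oplus\fp$ for the decomposition into the eigenspaces of $\theta$, with $\fk=\fl^\theta$.

\begin{lem}\label{nec}
If $Z$ is an $L$-module, then $\overline{Tz_0}$ is the linear subspace $\fa z_0$.
\end{lem}

{\em Proof.} Choose a maximal compact subgroup of $L$ containing one of $L^\theta$, and a Hermitian product on $Z$ invariant under it. The adjoint of $y\in\fl$ is given by an element $y^\dagger\in\fl$, and $\fk^\dagger=\fk$. Consider the linear form $\xi=(\,\cdot\,,z_0)$. Since $\xi\circ y=(\,\cdot\,,y^\dagger z_0)$, we have
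\[
\xi\circ y=0\iff y\in\fk\iff yz_0=0 .
\]
For $n\le3$, the expression $\xi(p_1\cdots p_nz_0)$ is symmetric in $p_1,\dots,p_n\in\fp$. Indeed, two adjacent factors stand next to $\xi$ or next to $z_0$, and their commutator lies in $\fk$. So for $k\in\fk$, $a\in\fa$ and $n=1,2,3$,
\begin{equation}\label{three}
0=\xi\big((ka^n-a^nk)z_0\big)=n\,\xi\big([k,a]\,a^{n-1}z_0\big).
\end{equation}

We have $\fp=\fa\oplus\fq$ with $\fq=\fp\cap\bigoplus_{\alpha\in R_L}\fl_{\alpha/2}$, and $[\fk,a]=\fq$ whenever no root vanishes on $a$. The subspace
\[
U=\{z\in Z:\ \xi(qz)=0\text{ for all }q\in\fq\}
\]
has dimension $\dim\fp-\dim\fq=\dim\fa$. By (\ref{three}) it contains $z_0$, $az_0$ and $a^2z_0$ for general $a$, hence for all $a\in\fa$. Comparing dimensions gives $U=\fa z_0$, and the identity $2ab=(a+b)^2-a^2-b^2$ gives $\fa U\subset U$. Thus $U$ contains $Az_0$, which has the same dimension. $\square$

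\begin{lem}\label{suf}
If $\Sigma(Z)=-\N E$ for a $W_L$-stable basis $E$ of $M$, then $Z$ is isomorphic to an $L$-module.
\end{lem}

{\em Proof.} Let $e_1,\dots,e_n$ be an orbit in $E$. By Lemma~\ref{weights}, $\C[Z]$ contains a simple module of highest weight $-e_n$. Its dual $V$ has lowest weight $e_n$. We first determine the $A$-weight spaces $V_\mu$.

The $A$-weights of $V$ lie in $e_n+\frac12\sum_i\N(e_i-e_{i+1})$. So their coordinates lie in $\frac12\Z$ and have sum $1$, and the first coordinate is nonnegative. By $W_L$-symmetry all coordinates are nonnegative. Hence every weight has the form $(e_i+e_j)/2$, possibly with $i=j$. We claim that each $V_{e_j}$ is a line, and that the action gives isomorphisms
\begin{equation}\label{peirce}
\fl_{(e_i-e_j)/2}\otimes V_{e_j}\ \xrightarrow{\ \sim\ }\ V_{(e_i+e_j)/2}\qquad(i\ne j).
\end{equation}
By symmetry we may take $j=n$ and $i=n-1$. The roots fixed by $\theta$ are orthogonal to $e_n$, so their root vectors kill the lowest weight vector. By the Poincar\'e--Birkhoff--Witt theorem, this vector therefore generates $V$ under $\bigoplus_{\alpha>0}\fl_{\alpha/2}$. So it spans $V_{e_n}$, and (\ref{peirce}) is onto because $e_{n-1}-e_n$ is simple. Each $T$-root $\beta$ occurring in $\fl_{(e_{n-1}-e_n)/2}$ satisfies $(\beta,e_n)=\frac12(e_{n-1}-e_n,e_n)<0$. So these root vectors send the lowest weight vector to nonzero vectors of distinct $T$-weights, and (\ref{peirce}) is injective.

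Now let $V$ denote the direct sum of these modules over all orbits in $E$. The inclusion $V^*\subset\C[Z]$ defines an equivariant morphism $\phi:Z\to V$. The vector $u=\phi(z_0)$ is fixed by $A\cap H$, so the weights of its components lie in $M$. Thus $u=\sum_{e\in E}u_e$ with $u_e\in V_e$. No $u_e$ vanishes, because $f_{-e_n}(z_0)\ne0$ and $N_{L^\theta}(A)$ fixes $u$.

The space $\fl_{(e-e')/2}$ kills $u_{e''}$ for $e''\ne e'$, since no weight of $V$ has a negative coordinate. By (\ref{peirce}), the map $y\mapsto yu$ is therefore a bijection from $\fa\oplus\bigoplus_{\alpha>0}\fl_{\alpha/2}$ onto $V$. So $Lu$ is open in $V$, and the Iwasawa decomposition shows that the stabilizer of $u$ is a symmetric subgroup. Hence $(V,u)$ is an affine symmetric variety, and $\phi^*$ embeds $\C[V]$ in $\C[Z]$.

Finally $\overline{Tu}=\bigoplus_e\C u_e$, so $\Sigma(V)=\Sigma(Z)$. By Lemma~\ref{weights}, the multiplicity-free modules $\C[V]\subset\C[Z]$ have the same highest weights. So they are equal. $\square$

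\medskip
{\em Proof of Theorem~\ref{crit}.} Condition (ii) says that $\Sigma(Z)=-\N E$ for a basis $E$ of $M$, which is then $W_L$-stable. So (ii) implies (i) by Lemma~\ref{suf}. A smooth affine $L$-variety with a dense orbit and a fixed point is an $L$-module, by Luna's fundamental lemma (see \cite{L} and \cite[\S4]{T1}). So (i) implies (ii) by Lemma~\ref{nec}.

For a $W_L$-stable basis $E$, the $W_L$-stable sets $\Sigma(Z)$ and $-\N E$ coincide if and only if their dominant elements do. By Lemma~\ref{weights} and Proposition~\ref{LST}, these dominant elements are the lattice points of $\sigma^\vee$ and of $\cone(-E^*,I^\vee)^\vee$, respectively. Hence (ii) is equivalent to (iii). $\square$

\section{Smooth Complete Embeddings with Picard Number One}

\emph{From now on $G$ is semisimple and simply connected, and $l\ge1$.} We begin with the count of \cite[Lemma 3.1]{R1}, which needs no smoothness criterion.

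\begin{lem}\label{count}
A smooth complete embedding $X$ of $G/H$ has Picard number one if and only if $\rho$ is injective and $X$ has exactly one $G$-stable prime divisor.
\end{lem}

{\em Proof.} The group $\mathrm{Pic}(X)$ is generated by the $B$-stable prime divisors, with the relations $\mathrm{div}(f_\lambda)$ for $\lambda\in M$ (see \cite[\S5]{B}). Since $X$ is complete, these relations have rank $l$. So the Picard number is one exactly when there are $l+1$ such divisors. There are at least $l$ colors, with equality if and only if $\rho$ is injective. There is at least one $G$-stable divisor, because $G/H$ is affine of positive dimension. $\square$

\medskip
If $l=1$, the only nonzero colored cone is $\cV$, without colors. Its embedding is complete and has one $G$-stable divisor. It is smooth, because a normal variety is smooth along an orbit of codimension one.

\emph{Let now $l\ge2$, and suppose that $\rho$ is injective.} Let $X$ be a smooth complete embedding with one $G$-stable prime divisor, and let $v\in\cV$ be the primitive vector on the ray of this divisor. Every maximal cone below carries the colors of the simple coroots among its generators.

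\begin{lem}\label{chart}
Let $\sigma$ be a maximal cone of $X$. There are a numbering $\alpha_1,\dots,\alpha_l$ of $\Delta$ and a basis $e_1,\dots,e_l$ of $M$, with dual basis $\eps_1,\dots,\eps_l$, such that
\begin{equation}\label{coord}
\begin{gathered}
\alpha_i=e_i-e_{i+1},\qquad\alpha_i^\vee=\eps_i-\eps_{i+1}\qquad(i<l),\\
v=-\eps_1,\qquad\sigma=\cone(v,\alpha_1^\vee,\dots,\alpha_{l-1}^\vee).
\end{gathered}
\end{equation}
Conversely, any $\sigma$ of this form with $v\in\cV$ is the colored cone of a smooth simple embedding.
\end{lem}

{\em Proof.} The simple coroots generate a cone containing $-\cV$. As $\sigma$ is strictly convex and contains a nonzero point of $\cV$, it cannot contain them all. It has dimension $l$, so it is generated by $v$ and the images of exactly $l-1$ colors. By Lemma~\ref{slice}, Theorem~\ref{crit} applies with $|I|=l-1$. By Lemma~\ref{roots} the basis $E$ is a single orbit, which gives the first line of (\ref{coord}). Since $-\eps_{i+1}=-\eps_i+\alpha_i^\vee$, we have $\cone(-E^*,I^\vee)=\cone(-\eps_1,I^\vee)$. This gives the second line.

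Now assume (\ref{coord}) and $v\in\cV$, and write $\alpha_l=\sum c_ie_i$. As $\alpha_l$ is nonpositive on $v$ and on the other simple coroots,
\[
0\le c_1\le c_2\le\dots\le c_l .
\]
In the coordinates $x_i=\langle e_i,x\rangle$ we have
\[
\sigma=\{x_k+\dots+x_l\le0\text{ for all }k\},\qquad
\cV=\{x_1\le\dots\le x_l,\ \textstyle\sum c_ix_i\le0\}.
\]
The point $(-1,\dots,-1)$ lies in $\cV$ and in the interior of $\sigma$, so $\sigma$ is a colored cone. Its embedding is smooth by Theorem~\ref{crit}. $\square$

\medskip
We keep these coordinates and note that
\begin{equation}\label{half}
\sigma\cap\cV=\{x\in\cV:\ x_l\le0\}.
\end{equation}
It remains to find $\alpha_l$. We will see that it is $e_l$, $2e_l$, $e_{l-1}+e_l$ or, if $l=2$, possibly $e_1+2e_2$.

\medskip
i) \emph{Suppose that $c_{l-1}=0$.} Then $\alpha_l=ce_l$, where the positive integer $c$ divides $\langle\alpha_l,\alpha_l^\vee\rangle=2$. By (\ref{half}) we have $\cV\subset\sigma$, so $X$ is simple. Since $\langle\alpha_l,\alpha_i^\vee\rangle=-c\,\delta_{i,l-1}$ for $i<l$, the Dynkin diagram is a chain in which only the last bond can be multiple.

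If $c=1$, then $\Delta$ is a basis of $M$. So $M=Q$, and $R$ is reduced, of type $\ty A_l$, $\ty B_l$ or $\ty G_2$; in the last case $\alpha_1$ is long. If $c=2$, then $R$ is $\ty C_l$ or $\ty{BC}_l$ in its usual coordinates, and $M=\Lambda$.

Conversely, for each of these pairs $(R,M)$ put $e_l=\alpha_l/c$ and $e_i=e_{i+1}+\alpha_i$. This is a basis of $M$ as in (\ref{coord}), and $-\eps_1\in\cV$. By Lemma~\ref{chart} and (\ref{half}), $\sigma$ defines a smooth complete embedding with one $G$-stable prime divisor.

\medskip
ii) \emph{Suppose that $c_{l-1}>0$.} Then the point $-(l-1,\dots,1,0)$ is interior to $\cV$. It also lies in the relative interior of the wall
\[
F=\sigma\cap\{x_l=0\}=\cone(v,\alpha_1^\vee,\dots,\alpha_{l-2}^\vee).
\]
By completeness it belongs to a second maximal cone $\sigma'$, and by the fan axioms $F$ is a face of $\sigma'$. Lemma~\ref{chart} forces $\sigma'=\cone(F,\alpha_l^\vee)$. It also shows that $\alpha_1,\dots,\alpha_{l-2},\alpha_l$ form a diagram of type $\ty A_{l-1}$, and that $-v=\eps_1$ takes the value $1$ on one end of this diagram and $0$ on its other roots.

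For $l=2$ this says that $c_1=1$. For $l\ge3$ the end in question is $\alpha_1$, so $c_1=0$ and $\alpha_l$ is attached to $\alpha_{l-2}$. That is, $c_{i+1}-c_i=\delta_{i,l-2}$ for $i\le l-2$. In both cases
\[
\alpha_l=e_{l-1}+ce_l,\qquad c\ge1,\qquad\langle\alpha_l,\alpha_{l-1}^\vee\rangle=1-c .
\]
If $l\ge3$, then $c=1$, because a Dynkin diagram has no triangle. If $l=2$, then $\langle e_2,\alpha_2^\vee\rangle=\pm1$, because $v$ and $\alpha_2^\vee$ form a basis of $M^*$. From $\alpha_1=\alpha_2-(c+1)e_2$ we get $\langle\alpha_1,\alpha_2^\vee\rangle=2\mp(c+1)$. This number is nonpositive, so it equals $1-c$. Hence $(1-c)^2\le3$, and $c\le2$.

All simple roots are primitive in $M$, so $R$ is reduced. Its type is $\ty D_l$ if $c=1$, with $\ty D_2=\ty A_1\times\ty A_1$ and $\ty D_3=\ty A_3$, and it is $\ty A_2$ if $c=2$. In terms of the fundamental weights $\omega_i$,
\begin{equation}\label{lattice}
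e_l=\frac{\alpha_l-\alpha_{l-1}}{c+1}=\omega_l-\omega_{l-1},\qquad M=Q+\Z e_l,\qquad[M:Q]=c+1 .
\end{equation}
The diagram automorphism $\tau$ exchanging $\alpha_{l-1}$ and $\alpha_l$ sends $e_l$ to $-e_l$, preserves $M$ and fixes $F$ pointwise. So $\sigma'=\tau\sigma$ and $\sigma\cap\sigma'=F$, and by (\ref{half}) the two cones cover $\cV$. Thus $X$ has exactly two closed orbits.

Conversely, for these pairs $(R,M)$ define $e_l$ by (\ref{lattice}) and put $e_i=e_{i+1}+\alpha_i$. This is a basis of $M$ as in (\ref{coord}), and $-\eps_1\in\cV$. Lemma~\ref{chart} applies to both $\sigma$ and $\tau\sigma$. These cones meet in their common colored face $F$ and cover $\cV$. So they define a smooth complete embedding with one $G$-stable prime divisor.

\medskip
We still have to decide when the hypothesis on $\rho$ holds, and to prove projectivity and uniqueness.

\begin{lem}\label{inj}
For a symmetric space whose pair $(R,M)$ occurs in i) or ii), the map $\rho$ is injective unless $G/H$ is Hermitian and occurs in i) with $c=2$. In that case it is not injective.
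\end{lem}

{\em Proof.} For irreducible $R$ this is Proposition~\ref{herm}. In type $\ty D_2$, the space $G/G^\theta$ is a product of two spaces $G_i/G_i^\theta$ of type $\ty A_1$. By Proposition~\ref{herm}, the group $N_{G_i}(G_i^\theta)/G_i^\theta=\Z/2$ acts transitively on the colors of the $i$-th factor. By (\ref{lattice}), $H/G^\theta$ is the diagonal of $\Z/2\times\Z/2$. So it has two orbits on the colors of $G/G^\theta$, and $G/H$ has two colors. $\square$

\medskip
The next lemma is a well-known general fact (compare \cite{Kl}).

\begin{lem}\label{proj}
A smooth complete variety whose Picard group has rank one is projective.
\end{lem}

{\em Proof.} Take a finite cover by nonempty affine open sets. Their complements are the supports of nonzero effective divisors $D_i$. No nonzero effective divisor is principal and the rank is one, so suitable positive multiples of the $D_i$ are linearly equivalent. The resulting line bundle has sections whose nonvanishing loci are affine and cover the variety. Hence it is ample. $\square$

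\begin{lem}\label{unique}
A space $G/H$ has at most one smooth complete embedding with Picard number one, except in type $\ty A_l$ with $l\ge2$ and $M=Q$. In that case it has two, which are exchanged by twisting the action of $G$ by $\theta$.
\end{lem}

{\em Proof.} We may assume $l\ge2$. The pairs $(R,M)$ found above are pairwise non-isomorphic. So the fan is determined up to a diagram automorphism preserving $M$. In ii) such an automorphism is $1$ or $\tau$, and it preserves the fan. In i) it is trivial except in type $\ty A_l$, where $-w_0$ gives a second fan; here $w_0$ is the longest element of the Weyl group of $R$.

Let $n\in N_{G^\theta}(A)$ represent $w_0$. The derived group of the centralizer of $A$ lies in $G^\theta$, so we can choose $n$ such that $g\mapsto n\theta(g)n^{-1}$ preserves $T$ and $B$. This automorphism preserves $H$ and acts on $M$ as $-w_0$. Hence it exchanges the two embeddings. $\square$

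\medskip
To collect the results, we number the simple roots as in Bourbaki and denote the fundamental coweights by $\omega_i^\vee$. Given $v$, let $\sigma_k$ be the cone generated by $v$ and the $\alpha_i^\vee$ with $i\ne k$, carrying the corresponding $l-1$ colors. Translating lattices into subgroups by Proposition~\ref{herm}, we obtain the classification.

\begin{thm}\label{main}
Let $G$ be semisimple and simply connected, and let $G/H$ be a symmetric space of rank $l\ge1$.
\begin{itemize}
\item If $l=1$, then $G/H$ has exactly one nontrivial embedding, which is simple, smooth and complete. Its Picard number is one if and only if $G/H$ is not one of the spaces $SL_{n+1}/GL_n$ with $n\ge1$.

\item If $l\ge2$, the smooth complete embeddings of $G/H$ with Picard number one are exactly those of the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{type of }R&H\text{ or }M&-v&\text{maximal cones}\\ \hline
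\ty A_l&N_G(G^\theta)&\omega_1^\vee\ (\text{or }\omega_l^\vee)&\sigma_l\ (\text{resp. }\sigma_1)\\
\ty B_l&N_G(G^\theta)&\omega_1^\vee&\sigma_l\\
\ty C_l,\ \ty{BC}_l&G^\theta,\text{ not Hermitian}&\omega_1^\vee&\sigma_l\\
\ty G_2&G^\theta=N_G(G^\theta)&\omega_2^\vee&\sigma_1\\ \hline
\ty A_2&G^\theta&\omega_1^\vee+\omega_2^\vee&\sigma_1,\ \sigma_2\\
\ty A_1\times\ty A_1&Q+\Z(\omega_1+\omega_2)&\omega_1^\vee+\omega_2^\vee&\sigma_1,\ \sigma_2\\
\ty D_l,\ l\ge3&Q+\Z\omega_1&\omega_1^\vee&\sigma_{l-1},\ \sigma_l
\end{array}
\]
The type $\ty B_2=\ty C_2$ occurs in two rows, with opposite numberings. In type $\ty D_4$ any of the three end roots may be taken as $\alpha_1$.
\end{itemize}
Moreover, if $X$ is a smooth complete embedding of $G/H$ with Picard number one, then the following hold.
\begin{itemize}
\item $X$ is projective. It is unique up to equivariant isomorphism, provided that in the first row we allow the action to be twisted by $\theta$.
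\item $G/H$ has exactly $l$ colors and is not exceptional. It is not Hermitian if $l\ge3$. The system $R$ is irreducible or of type $\ty A_1\times\ty A_1$.
\item Either $X$ has one closed orbit, which lies in exactly $l-1$ colors, or it has two. In the second case every color contains a closed orbit, and $H$ has index two or three in $N_G(G^\theta)$.
\end{itemize}
\end{thm}

{\em Remarks.} i) The two embeddings of the first row are both listed in \cite{R1}, and the uniqueness asserted there has to be read with the twist. Indeed, $\mathbb P(S^2\C^n)$ and its dual are not isomorphic as $SL_n$-varieties for $n\ge3$.

ii) The table agrees with \cite[Theorem 3.1]{R1}, except that the last row is given there only for $l\ge4$, and type $\ty A_3$ is allowed only with one closed orbit. The case $l=3$ does occur. For example, $SL_4=Spin_6$ acts on the Grassmannian of $3$-planes in $\C^6$ with open orbit $SO_6/S(O_3\times O_3)$, which has type $\ty A_3$. The two families of isotropic $3$-planes are two closed orbits.

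\begin{thebibliography}{GHP}

\bibitem[B]{B} M. Brion, \emph{Vari\'et\'es sph\'eriques}, lecture notes, Grenoble, 1997.

\bibitem[EHQ]{EHQ} J.-H. Eschenburg, E. Heintze, P. Quast, \emph{Symmetric spaces with rectangular unit lattices, revisited}, arXiv:2509.16166.

\bibitem[FK]{FK} J. Faraut, A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem[Ga]{Ga} G. Gagliardi, \emph{A combinatorial smoothness criterion for spherical varieties}, Manuscripta Math. 146 (2015); arXiv:1307.7702.

\bibitem[GHP]{GHP} G. Gagliardi, J. Hofscheier, H. Pearson, \emph{Toricness and smoothness criteria for spherical varieties}, arXiv:2601.06376.

\bibitem[Kl]{Kl} S. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. 84 (1966).

\bibitem[K]{K} F. Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991.

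\bibitem[L]{L} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire 33 (1973).

\bibitem[P]{P} B. Pasquier, \emph{On some smooth projective two-orbit varieties with Picard number 1}, Math. Ann. 344 (2009); arXiv:0801.3534.

\bibitem[R1]{R1} A. Ruzzi, \emph{Smooth projective symmetric varieties with Picard number one}, Internat. J. Math. 22 (2011); arXiv:math/0702340.

\bibitem[R2]{R2} A. Ruzzi, \emph{Geometrical description of smooth projective symmetric varieties with Picard number one}, Transform. Groups 15 (2010); arXiv:0812.2096.

\bibitem[T1]{T1} D. A. Timashev, \emph{Equivariant compactifications of reductive groups}, Sb. Math. 194 (2003); arXiv:math/0207034.

\bibitem[T2]{T2} D. A. Timashev, \emph{Homogeneous Spaces and Equivariant Embeddings}, Springer, 2011; arXiv:math/0602228.

\bibitem[V]{V} T. Vust, \emph{Plongements d'espaces sym\'etriques alg\'ebriques: une classification}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 17 (1990).

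\end{thebibliography}

\end{document}
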